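\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Optimal drawdown and Lundberg-type bounds for random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M_d$ be the highest value reached by a random walk with adjustment coefficient $\alpha$ before its first drawdown of size $d$. Meilijson bounded the mean of $M_d$ on both sides and its distribution from above, but gave no stochastic lower bound. We find the optimal one, for all $\alpha$ and $d$ and at every level $x$. It is the exponential law of the Brownian case precisely when $x$ is at least an explicit threshold, which is smaller than $2/\alpha$.

We also obtain the best lower bound of the form $\exp\{-\alpha x-T\}$ for the ruin probability in terms of the Cram\'er--Lundberg constant $C$: it has $(1-e^{-T})/T=C$. The upper bound on $E[M_d]$ is lowered to its optimal value, and a second upper bound is given under a moment condition that is necessary as well as sufficient.

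The main tool is a sharp inequality between a renewal function and the Laplace transform of its steps, proved by constructing a concave supersolution of the renewal equation.
\end{abstract}

\section{Introduction}

{\bf Height reached before a drawdown.} Let $S_0=0$ and $S_n=X_1+\dots+X_n$, where the $X_i$ are independent copies of a random variable $X$ with $0<E[X]<\infty$. Assume that $E[e^{-\alpha X}]=1$ for some $\alpha>0$, the {\em adjustment coefficient}. For $d>0$ put
\[
\tau_d=\min\{n \mid \max_{j\le n}S_j-S_n\ge d\},\qquad M_d=\max_{j\le\tau_d}S_j .
\]
For Brownian Motion with drift $\mu$ and variance parameter $2\mu/\alpha$, the corresponding height $M_d^{BM}$ is exponential (Taylor \cite{Taylor}):
\begin{equation}\label{BM}
P(M_d^{BM}>x)=e^{-\lambda x},\qquad \lambda=\frac{\alpha}{e^{\alpha d}-1}.
\end{equation}

\noindent{\bf Meilijson's bounds.} Write $\psi(x)=P(-\min_n S_n>x)$ for the ruin probability, and define $d^+$ and $d^-$ by
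\begin{equation}\label{dpm}
e^{-\alpha d^+}=\inf_{y\ge0}E[e^{-\alpha(X-y)}\mid X>y],\qquad
e^{\alpha d^-}=\sup_{y<0}E[e^{\alpha(y-X)}\mid X\le y],
\end{equation}
over conditioning events of positive probability. (Interchanging weak and strict inequalities, as in \cite{M}, gives the same constants, by one-sided limits.) With $d_0=d^++d^-$, Meilijson \cite{M} proved by Skorokhod embedding that
\begin{gather}
\frac{e^{\alpha d}-1}{\alpha}\le E[M_d]\le\frac{e^{\alpha(d+d_0)}-1}{\alpha},\label{Mmean}\\
e^{-\alpha(x+d^-)}\le\psi(x)\le e^{-\alpha x},\label{Mmin}
\end{gather}
the last inequality being Lundberg's. He showed that the upper bound in (\ref{Mmean}) holds stochastically, and noted that his argument gives no stochastic lower bound. Moreover, the upper bound in (\ref{Mmean}) is void if $d_0=\infty$, and the lower bound in (\ref{Mmin}) is void if $d^-=\infty$. The present article settles the stochastic question and improves on these two bounds.

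The time $\tau_d$ is the run length of Page's CUSUM procedure \cite{Page}. Its mean is treated by Wald's method in Khan \cite{Khan}, and bounded by Lotov \& Tarasenko \cite{LT}. Baron \& Malov \cite{BM} bound $P(\tau_d\le n)$ by $e^{-\alpha d}$ times a linear function of $n$. Asymptotics for large $d$ go back to Iglehart \cite{Ig}.

Both $M_d$ and $-\min_nS_n$ are geometric sums, so their laws are defective renewal measures. For these there are moment bounds, largely based on Lorden's overshoot inequality \cite{Lorden}; see Daley \cite{Daley}, Brown \cite{Brown}, Kalashnikov \cite{Kal} and, for recent work on overshoot moments, Kalimulina \& Kelbert \cite{KK}. For $M_d$, however, $\alpha$ and $d$ control only one value of a Laplace transform. From this information, Chebyshev's inequality, Erickson's inequality \cite{Er} and the subadditivity of renewal functions bound $e^{\alpha d}P(M_d\le x)$ by $e^{\alpha x}$, $2\max(1,\alpha x)$ and $1+\alpha x$ respectively. None of these is sharp for any $x>0$.

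We compare the solution of a renewal equation with a supersolution or a subsolution, as Kingman \cite{King} and Ross \cite{Ross} did with a single exponential function. Our comparison functions are envelopes of one-parameter families, so the parameter changes with the level. A lower bound with a level-dependent exponent appears, for renewal sequences, in Bloomfield \cite{Bl}.

\section{Results}

Let
\begin{equation}\label{K}
K(z)=\sup_{t>0}\,(1-e^{-t})\Big(1+\frac zt\Big),\qquad z\ge0 .
\end{equation}
Clearly $K$ is nondecreasing and $1\le K(z)\le1+z$. We shall see that $K(z)=z$ for $z\ge2$, while for $0<z<2$ the supremum is attained at the positive root of $z(e^t-1-t)=t^2$. For instance, $K(1)=1.298\ldots$

\begin{theorem}\label{T1}
For all $d>0$ and $x>0$, with $\lambda$ as in (\ref{BM}),
\begin{equation}\label{main}
P(M_d\le x)\le e^{-\alpha d}\max_{t\ge\lambda x}\,(1-e^{-t})\Big(1+\frac{\alpha x}{t}\Big),
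\end{equation}
and the right side is the supremum of the left side over all walks with adjustment coefficient $\alpha$. Explicitly, let $x_*$ solve
\[
\frac{e^{\lambda x_*}-1}{\lambda x_*}=\frac1{1-e^{-\alpha d}} .
\]
Then $0<x_*<2/\alpha$, and the infimum of $P(M_d>x)$ over these walks is
\[
\begin{cases}
1-e^{-\alpha d}K(\alpha x)<e^{-\lambda x}, & 0<x<x_*,\\[2pt]
e^{-\lambda x}=P(M_d^{BM}>x), & x\ge x_* .
\end{cases}
\]
\end{theorem}

Thus, from level $x_*$ on, every random walk is at least as likely as the matching Brownian Motion to climb above $x$ before a drawdown of $d$. Below $x_*$ some walks are less likely. No assumption is made beyond the existence of $\alpha$.

\bigskip

For the minimum, let $G_-$ be the defective law on $(0,\infty)$ of the depth of the first strict descending ladder point, and let $q_-=1-G_-(0,\infty)$. We use the following standard facts (Feller \cite[Chapters XI, XII]{Feller}). One has $\int e^{\alpha h}G_-(dh)=1$. The {\em Cram\'er--Lundberg constant}
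\[
C=\frac{q_-}{\alpha\int he^{\alpha h}G_-(dh)}\in[0,1)
\]
is positive if and only if
\begin{equation}\label{cramer}
E[\,|X|e^{-\alpha X}]<\infty .
\end{equation}
Finally, $e^{\alpha x}\psi(x)\to C$ as $x\to\infty$, provided $G_-$ is non-lattice or $C=0$. In particular, no positive multiple of $e^{-\alpha x}$ can bound $\psi$ from below unless (\ref{cramer}) holds.

\begin{theorem}\label{T2}
Assume (\ref{cramer}), and define $T>0$ by $(1-e^{-T})/T=C$. Then
\begin{equation}\label{min}
\psi(x)\ge e^{-\alpha x-T}\qquad\text{for all }x\ge0 .
\end{equation}
For every $\alpha>0$ and $C\in(0,1)$ there is a walk for which equality holds at arbitrarily large $x$.
\end{theorem}

Since $T<1/C$, a simpler consequence is $\psi(x)\ge e^{-\alpha x-1/C}$. Change of measure, with Jensen's and Lorden's inequalities, yields (\ref{min}) with $T$ replaced by
\[
\alpha\int h^2e^{\alpha h}G_-(dh)\Big/\int he^{\alpha h}G_-(dh).
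\]
By the strict convexity of $(1-e^{-t})/t$, this quantity exceeds $T$ unless $G_-$ is a single atom, and it may be infinite. Bound (\ref{min}) does not always beat (\ref{Mmin}), which is exact for exponential left tails, but it applies whenever any bound of this form exists.

\begin{theorem}\label{T3}
(i) For all $d>0$,
\begin{equation}\label{mean1}
E[M_d]\le\frac{e^{\alpha(d+d_0)}-e^{\alpha d^+}}{\alpha}.
\end{equation}
For all positive finite $\alpha,d^+,d^-$ there is a walk for which equality holds for every $d$.

(ii) Let $H$ be the first strict ascending ladder height. Under (\ref{cramer}),
\begin{equation}\label{mean2}
E[M_d]\le 2(T+2)\,\frac{E[H]}{1-E[e^{-\alpha H}]}\;e^{\alpha d+T}\qquad\text{for all }d>0,
\end{equation}
where $E[H]<\infty$. If (\ref{cramer}) fails, then $e^{-\alpha d}E[M_d]\to\infty$ as $d\to\infty$.
\end{theorem}

Part (i) is an elementary consequence of Wald's identity. Part (ii) is a non-asymptotic counterpart of \cite{Ig}. It replaces the hypothesis $d_0<\infty$ by the weakest possible one, but its constant, unlike those of the other bounds, is not claimed to be optimal.

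\bigskip

Theorem \ref{T1} rests on the following inequality. For a measure $G$ on $(0,\infty)$ of mass at most one, put
\[
U(x)=\sum_{n\ge0}G^{*n}[0,x],\qquad \phi(s)=1-\int e^{-sh}G(dh).
\]

\begin{theorem}\label{T4}
If $x>0$ and $G(0,x]>0$, there are $k,c>0$ such that
\begin{equation}\label{line}
\phi(s)\le k+cs\ \text{ for all }s\ge0,\qquad U(x)\le\frac{1-e^{-kx/c}}{k}.
\end{equation}
Consequently, for every $G$ and all $x,s>0$,
\begin{equation}\label{taub}
U(x)\,\phi(s)\le K(sx).
\end{equation}
The function $K$ cannot be lowered at any point.
\end{theorem}

The bound on $U(x)$ in (\ref{line}) is the renewal function of a pure drift $c$ killed at rate $k$. To get (\ref{taub}) from (\ref{line}), take $t=kx/c$ in (\ref{K}). If $G(0,x]=0$, then $U(x)=1$ and (\ref{taub}) is trivial.

\section{A few examples}

The first three examples prove the optimality statements of Section 2.

\bigskip

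\noindent{\large\bf Example 1: Small gains and a rare jackpot.} Fix $x>0$ and $t\ge\lambda x$, and put $\kappa=e^{\alpha d}/(1+\alpha x/t)\in[1,e^{\alpha d})$. Let $X$ take the values $-d$, $\epsilon$ and $J>x$ with probabilities proportional to $1$, $\rho$ and $\kappa-1$, where
\[
\rho\,(1-e^{-\alpha\epsilon})=e^{\alpha d}-1-(\kappa-1)(1-e^{-\alpha J}).
\]
Then $E[e^{-\alpha X}]=1$, so $E[X]>0$ by Jensen's inequality. The event $M_d\le x$ occurs exactly when the first step other than $\epsilon$ is $-d$ and at most $x/\epsilon$ steps precede it. As $\epsilon\to0$ and $J\to\infty$ we have $\rho\epsilon\to\kappa x/t$, and therefore
\[
P(M_d\le x)=\frac1\kappa\Big[1-\Big(\frac{\rho}{\rho+\kappa}\Big)^{\lfloor x/\epsilon\rfloor+1}\Big]
\longrightarrow e^{-\alpha d}(1-e^{-t})\Big(1+\frac{\alpha x}t\Big).
\]
Hence (\ref{main}) is optimal. By (\ref{geom}) and (\ref{wald}) below, $e^{\alpha d}P(M_d\le x)=U(x)\phi(\alpha)$ for this walk. Since $\lambda\to0$ as $d\to\infty$, (\ref{taub}) is optimal too.

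\bigskip

\noindent{\large\bf Example 2: Two exponential tails.} Given $\alpha,d^+,d^-$, choose $\theta_\pm$ with $1+\alpha/\theta_+=e^{\alpha d^+}$ and $1-\alpha/\theta_-=e^{-\alpha d^-}$. Let $X$ be exponential with rate $\theta_+$ with probability $\pi$, and minus an exponential with rate $\theta_-$ otherwise, where $\pi e^{-\alpha d^+}+(1-\pi)e^{\alpha d^-}=1$. Then $\alpha$ is the adjustment coefficient. The conditional expectations in (\ref{dpm}) do not depend on $y$, so every step in the proof of (\ref{mean1}) is an equality.

\bigskip

\noindent{\large\bf Example 3: Simple random walk.} Let $X=\pm\eta$, with odds $e^{\alpha\eta}$ in favor of $+\eta$. Then $G_-$ is an atom of mass $e^{-\alpha\eta}$ at $\eta$, so $T=\alpha\eta$, and $C$ takes every value in $(0,1)$ as $\eta$ varies. Since $\psi(n\eta)=e^{-\alpha(n+1)\eta}$, equality holds in (\ref{min}) at all multiples of $\eta$.

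\bigskip

\noindent{\large\bf Example 4: Infinite $d^+$ and $d^-$.} Let $X$ have density proportional to $e^{\alpha y}(1-y)^{-3}$ for $y<0$ and to $(1+y)^{-3}$ for $y>0$, with the two halves weighted so that $E[e^{-\alpha X}]=1$. Here $d^+=d^-=\infty$, but (\ref{cramer}) holds. So $\psi(x)$ and $E[M_d]$ stay within explicit constant factors of $e^{-\alpha x}$ and, for large $d$, of $e^{\alpha d}$. More generally, under (\ref{cramer}) a heavy right tail cannot produce the superexponential growth contemplated in \cite[Example 6]{M}.

\section{Miscellaneous}

{\bf The height $M_d$ is a geometric sum.} We use the usual decomposition of the CUSUM process into cycles. Let $N$ be the first time at which $S_n>0$ or $S_n\le-d$; it has finite mean. Let $G$ be the law of $S_N$ restricted to $(0,\infty)$, let $q=P(S_N\le-d)=\phi(0)>0$, and let $D\ge d$ have the law of $-S_N$ given $S_N\le-d$. The walk starts afresh at each new maximum, so
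\begin{equation}\label{geom}
P(M_d\le x)=q\,U(x),\qquad E[M_d]=\frac1q\int h\,G(dh).
\end{equation}
For $n\ge1$ the martingale $e^{-\alpha S_{n\wedge N}}$ is dominated by $e^{\alpha d}\sum_{j\le N}e^{-\alpha X_j}$, whose mean is $e^{\alpha d}E[N]$. Hence $E[e^{-\alpha S_N}]=1$, that is,
\begin{equation}\label{wald}
\phi(\alpha)=q\,E[e^{\alpha D}]\ge qe^{\alpha d}.
\end{equation}

\noindent{\bf Theorem \ref{T1} follows from Theorem \ref{T4}.} If $G(0,x]=0$, then $P(M_d\le x)=q\le e^{-\alpha d}$, and the maximum in (\ref{main}) is at least $1$. Otherwise take $k,c$ from (\ref{line}) and put $t=kx/c$. By (\ref{line}) at $s=0$ and $s=\alpha$, and by (\ref{wald}), we have $q\le k$ and $qe^{\alpha d}\le k(1+\alpha x/t)$. So
\[
P(M_d\le x)\le(1-e^{-t})\min\Big\{1,\;e^{-\alpha d}\Big(1+\frac{\alpha x}t\Big)\Big\}.
\]
The two entries of the minimum agree at $t=\lambda x$, and for smaller $t$ the bound is at most its value $1-e^{-\lambda x}$ there. This proves (\ref{main}).

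Put $b(t)=(e^t-1-t)/t^2$, which increases from $1/2$ to $\infty$. Then
\begin{equation}\label{unimodal}
\frac{\partial}{\partial t}\Big[(1-e^{-t})\Big(1+\frac zt\Big)\Big]=e^{-t}\,\big(1-z\,b(t)\big).
\end{equation}
This gives the description of $K$ in Section 2. It also shows that the maximum in (\ref{main}) is attained at $t=\lambda x$ if and only if $\alpha x\,b(\lambda x)\ge1$, which is equivalent to $x\ge x_*$. Otherwise the maximum is $K(\alpha x)$. Finally, $b(\lambda x_*)>1/2$ gives $x_*<2/\alpha$.

\bigskip

\noindent{\bf A direct argument for Theorem \ref{T3}(i).} By (\ref{geom}) and (\ref{wald}),
\[
E[M_d]=\frac{\int h\,G(dh)}{\int(1-e^{-\alpha h})\,G(dh)}\,\big(E[e^{\alpha D}]-1\big).
\]
Decompose according to $N$ and $S_{N-1}\in(-d,0]$, and apply (\ref{dpm}) to the last step. This gives $E[e^{\alpha D}]\le e^{\alpha(d+d^-)}$ and
\[
\int_{(y,\infty)}e^{-\alpha(h-y)}G(dh)\ge e^{-\alpha d^+}G(y,\infty),\qquad y\ge0 .
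\]
Integrating over $y$ shows that the fraction above is at most $e^{\alpha d^+}/\alpha$, and (\ref{mean1}) follows.

\bigskip

\noindent{\bf Theorem \ref{T3}(ii) follows from Theorems \ref{T2} and \ref{T4}.} Since $0<E[X]<\infty$, Wald's identity gives $E[H]<\infty$. The measure $G$ is dominated by the law of $H$, so
\[
E[M_d]=\frac{\int h\,G(dh)}{\phi(\alpha)}\,E[e^{\alpha D}]\le\frac{E[H]}{1-E[e^{-\alpha H}]}\,E[e^{\alpha D}].
\]
Let $x=(T+1)/\alpha$. If $M_d>x$, the walk can go below $-d$ only after passing above $x$, and it must then drop by more than $d+x$. By (\ref{min}), Lundberg's inequality and (\ref{taub}),
\[
e^{-\alpha d-T}\le\psi(d)\le P(M_d\le x)+e^{-\alpha(d+x)}\le\frac{T+2}{E[e^{\alpha D}]}+e^{-\alpha d-T-1}.
\]
Thus $E[e^{\alpha D}]\le2(T+2)e^{\alpha d+T}$, which proves (\ref{mean2}). If (\ref{cramer}) fails, then $q\le\psi(d-1)=o(e^{-\alpha d})$, while $\int h\,G(dh)\ge E[X^+]$. Now use (\ref{geom}).

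\section{Concave envelopes and renewal equations}

It remains to prove (\ref{line}) and (\ref{min}). For $t\ge0$ let
\[
a(t)=\frac{e^t-1}t,\qquad f(t)=\frac{1-e^{-t}}{t},\qquad b(t)=\int_0^1(1-s)e^{st}ds=\sum_{n\ge0}\frac{t^n}{(n+2)!},
\]
and put $L=a/b$, $m=L-1$, $p=b'/b$. From $a=1+tb$ and $a'=a-b$ we get
\begin{equation}\label{ids}
m=1+tp,\qquad \frac{a'}a=\frac mL,\qquad \frac{f'}f=-\frac1L,\qquad La=e^t+L-1 .
\end{equation}
By (\ref{unimodal}), for $t>0$,
\begin{equation}\label{Kpar}
K(1/b(t))=(1-e^{-t})\Big(1+\frac1{tb(t)}\Big)=L(t)f(t),\qquad K'(1/b(t))=f(t).
\end{equation}

\begin{lemma}\label{L1}
The function $m$ is increasing and $m(t)\ge1+t/3$. For $0\le v\le t$, the quantity
\[
\sigma(t,v)=\frac{2(5+t)(t-v)}{15(2+v)}
\]
satisfies
\begin{equation}\label{sandwich}
2e^{-v}\big[L(t)b(v)-a(v)\big]\;\le\;\sigma(t,v)\;\le\;\frac{b(t)(t-v)}{1+p(t)L(t)v}.
\end{equation}
\end{lemma}

\begin{proof}
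Since $b$ is log-convex, $p$ increases from $p(0)=1/3$. This gives the claims on $m$. Also
\begin{equation}\label{pbound}
p(t)\le(5+t)/15,
\end{equation}
because the coefficient of $t^n$ in $(5+t)b-15b'$ is $0$ for $n=0$ and $(n-2)(n-3)/(n+3)!\ge0$ for $n\ge1$.

We have $1/L=1/t-1/(e^t-1)$, so the partial fraction expansion of $1/(e^t-1)$ gives
\[
\frac{p(t)}{L(t)}=\frac1t\Big(1-\frac2{L(t)}\Big)=\sum_{n\ge1}\frac4{t^2+4\pi^2n^2},
\]
which is decreasing. Hence $1-2/L(v)\ge vp(t)/L(t)$. As $L(t)=2+tp(t)$, this rearranges to $L(t)/L(v)-1\le(t-v)p(t)/2$. Comparing coefficients shows that $(1+v/2)a(v)\le e^v$. Therefore
\[
2e^{-v}\big[L(t)b(v)-a(v)\big]=2e^{-v}a(v)\Big[\frac{L(t)}{L(v)}-1\Big]\le\frac{(t-v)p(t)}{1+v/2},
\]
and (\ref{pbound}) gives the left inequality in (\ref{sandwich}).

The right inequality follows from $(1+t/5)(1+pLv)\le3b\,(1+v/2)$, with $p,L,b$ evaluated at $t$. This is linear in $v$, so it suffices to check the endpoints. At $v=0$ it follows from $b\ge1/2+t/6$. At $v=t$ we have $1+pLt=m^2$, and $m\le1+t/3+t^2/15$ by (\ref{pbound}). Expanding,
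\[
3b\Big(1+\frac t2\Big)-\Big(1+\frac t5\Big)\Big(1+\frac t3+\frac{t^2}{15}\Big)^2
\ge\frac12+\frac{23t}{60}-\frac{t^2}{360}-\frac{7t^3}{1200}+\frac{t^4}{300},
\]
since the coefficient $\frac3{1120}-\frac1{1125}$ of $t^5$ and all later ones are positive. The two negative terms are outweighed by the linear term if $t\le3$, and by the quartic term if $t\ge3$.
\end{proof}

\noindent{\bf The envelope.} For a measure $G$ as in Theorem \ref{T4}, define
\[
W_G(y)=\inf_{s>0}\frac{K(sy)}{\phi(s)},\qquad y\ge0 .
\]
This function is nondecreasing both in $y$ and in $G$, and $W_G\equiv1$ if $G=0$.

Suppose now that $G\ne0$ has bounded support, and write $W=W_G$ and $q=\phi(0)$. For $\beta>0$ let $V=\beta h$, where $h$ has the probability law $he^{-\beta h}G(dh)/\phi'(\beta)$. Define $u,v,t$, as functions of $\beta$, by
\begin{equation}\label{uvt}
u=E[V]=-\frac{\beta\phi''}{\phi'},\qquad a(v)=E[a(V)]=\frac{\phi-q}{\beta\phi'},\qquad a(t)=\frac{\phi}{\beta\phi'} .
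\end{equation}
Since $a$ is convex and increasing, $0<u\le v\le t$. From here to the end of the proof of Lemma \ref{L3}, the functions $b,L,m,p$ are evaluated at $t$ unless another argument is shown, and a dot denotes $\beta\,d/d\beta$.

Logarithmic differentiation of (\ref{uvt}) gives $\dot t\,m/L=1/a(t)-1+u=u-t/L$, and similarly for $v$. Thus
\begin{equation}\label{flow}
\dot t=u-\frac{t-u}{m},\qquad \dot v=u-\frac{v-u}{m(v)} .
\end{equation}
Put $y=1/(\beta b)$ and $w=e^{-t}/\phi'$. By (\ref{flow}) and (\ref{ids}),
\begin{equation}\label{yw}
\frac{\dot y}y=-\frac{1+pLu}{m},\qquad\frac{\dot w}w=\frac{t-u}m .
\end{equation}

Let $k+cs$ be the tangent to the concave function $\phi$ at $s=\beta$. Then $c=\phi'>0$ and $k=\phi-\beta\phi'=\beta\phi'tb>0$, so $t=ky/c$.

The map $\beta\mapsto y$ is a smooth decreasing bijection of $(0,\infty)$. Indeed, $\dot y<0$, and $y\le2/\beta\to0$ as $\beta\to\infty$. As $\beta\to0$, either $q=0$, $t\to0$ and $y\sim2/\beta$, or $q>0$, $t\to\infty$ and $y=tc/k\to\infty$.

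For every $s>0$,
\[
K(sy)\ge(1-e^{-t})\Big(1+\frac{sy}t\Big)=\frac{1-e^{-t}}k\,(k+cs)\ge\frac{1-e^{-t}}k\,\phi(s),
\]
and by (\ref{Kpar}) there is equality at $s=\beta$. Hence
\begin{equation}\label{W}
W(y)=\frac{1-e^{-ky/c}}k=\frac{Le^{-t}}{\beta\phi'},\qquad W'(y)=\frac{\beta f(t)}{\phi}=w .
\end{equation}
The formula for $W'$ holds because the smooth function $W$ lies below $K(\beta\,\cdot)/\phi(\beta)$ and touches it at $y$.

By (\ref{yw}), $W$ is concave. When $q>0$ we need a quantitative form of this.

\begin{lemma}\label{L2}
Let $x>0$, and let $\beta$, $w$ and $\sigma=\sigma(t,v)$ be the values corresponding to $y=x$. Then
\[
W(x)-W(x-h)\ge wh\,(1+\sigma\beta h/2),\qquad 0<h\le x .
\]
\end{lemma}

\begin{proof}
By (\ref{yw}), $u\le v$ and (\ref{sandwich}), at every $y>0$,
\begin{equation}\label{curv}
-\frac{d\log W'(y)}{dy}=\frac{\beta b\,(t-u)}{1+pLu}\ge\frac{\beta b\,(t-v)}{1+pLv}\ge\beta\,\sigma(t,v).
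\end{equation}
We claim that $\beta\sigma(t,v)$ is nondecreasing in $\beta$. If $q=0$, it vanishes identically. Otherwise $\delta=t-v>0$. Put $r=u-(v-u)/m\le v$. Since $m(v)\le m$, (\ref{flow}) gives
\[
\dot v\le r,\qquad \dot t=r-\delta/m,\qquad \dot\delta\ge-\delta/m .
\]
Using these, and then $r\le v$ and $m\ge1+t/3$, we find
\begin{align*}
\beta\frac{d}{d\beta}\log(\beta\sigma)&=1+\frac{\dot\delta}\delta+\frac{\dot t}{5+t}-\frac{\dot v}{2+v}\\
&\ge1-\frac{5+t+\delta}{m(5+t)}-r\Big(\frac1{2+v}-\frac1{5+t}\Big)\\
&\ge\frac2{2+v}+\frac v{5+t}-\frac{3(5+t+\delta)}{(3+t)(5+t)}\\
&=\frac{v+4\delta+4v^2+2\delta^2+v^3+v^2\delta}{(2+v)(3+t)(5+t)}\;\ge\;0 .
\end{align*}
This proves the claim.

Smaller $y$ corresponds to larger $\beta$. So on $(0,x]$ the left side of (\ref{curv}) is at least the value of $\beta\sigma$ at $x$. With the values at $x$, therefore,
\[
W'(x-s)\ge we^{\beta\sigma s}\ge w(1+\beta\sigma s),\qquad 0\le s<x .
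\]
Integrate over $0<s<h$, using $W(0)\le W(0+)$ if $h=x$.
\end{proof}

\begin{lemma}\label{L3}
If $G$ is carried by $(0,x]$, then
\[
W_G(x)\ge1+\int W_G(x-h)\,G(dh).
\]
\end{lemma}

\begin{proof}
The case $G=0$ is trivial. Otherwise take all parameters at $y=x$, and let
\[
I=W(x)-\int W(x-h)\,G(dh)=qW(x)+\int\big[W(x)-W(x-h)\big]G(dh).
\]
By (\ref{W}), (\ref{uvt}) and Lemma \ref{L2},
\[
e^tI\ge L\,\big[a(t)-a(v)\big]+E\big[e^V(1+\sigma V/2)\big].
\]
The function $e^s(1+\sigma s/2)$ is a convex function of $a(s)$. Indeed, the ratio of their derivatives is $(1+\sigma/2+\sigma s/2)\big/\int_0^1re^{-(1-r)s}dr$, which increases with $s$. Since $E[a(V)]=a(v)$, Jensen's inequality bounds the expectation from below by $e^v(1+\sigma v/2)$.

Now substitute $La(t)=e^t+L-1$, $a(v)=1+vb(v)$ and $e^v=1+va(v)$ to obtain
\[
e^tI\ge e^t+v\Big[\frac{\sigma e^v}2-\big(Lb(v)-a(v)\big)\Big].
\]
The bracket is nonnegative by (\ref{sandwich}), so $I\ge1$.
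\end{proof}

\noindent{\bf Proof of Theorem \ref{T4}.} Let $G$ be arbitrary. Write $G_x$ for its restriction to $(0,x]$, and $U_n(x)=\sum_{j<n}G^{*j}[0,x]$. We show by induction that $U_n(x)\le W_{G_x}(x)$ for all $x\ge0$, starting from $U_0=0$. If this holds for $n$, then $U_n(y)\le W_{G_y}(y)\le W_{G_x}(y)$ for $y\le x$. By Lemma \ref{L3},
\[
U_{n+1}(x)=1+\int U_n(x-h)\,G_x(dh)\le1+\int W_{G_x}(x-h)\,G_x(dh)\le W_{G_x}(x).
\]
Hence $U(x)\le W_{G_x}(x)$. If $G_x\ne0$, then (\ref{W}) expresses the right side as $(1-e^{-kx/c})/k$, where $k+cs$ is a tangent to the function $\phi$ of $G_x$. That function dominates the function $\phi$ of $G$, so (\ref{line}) holds. \qed

\bigskip

\noindent{\bf Proof of Theorem \ref{T2}.} Here the envelope is taken over truncations of the ladder heights. For $\ell>0$ write $h_\ell=\min(h,\ell)$, and define $\gamma\ge\alpha$ and $\mu$ by
\[
\int e^{\gamma h_\ell}G_-(dh)=1,\qquad\mu=\int h_\ell\, e^{\gamma h_\ell}G_-(dh).
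\]
Let now $V=\gamma h_\ell$, where $h$ has the probability law $h_\ell e^{\gamma h_\ell}G_-(dh)/\mu$. Then $0<V\le A$, where $A=\gamma\ell$. Define $t\in(0,A]$ by
\[
f(t)=E[f(V)]=\frac{q_-}{\gamma\mu},
\]
and put
\[
\Lambda_\ell(x)=\gamma x+t,\qquad\Lambda(x)=\inf_{\ell>0}\Lambda_\ell(x).
\]

We first show that
\begin{equation}\label{AV}
L(t)\,(A-E[V])\ge A-t .
\end{equation}
We may assume $t<A$. Convexity of $f$ on $[0,A]$ gives
\[
f(t)-f(A)\le(A-E[V])\,\frac{1-f(A)}A .
\]
On the other hand, since $f$ is decreasing,
\[
\frac{f(t)-f(A)}{A-t}=\int_0^1(1-s)e^{-sA}f((1-s)t)\,ds\ge f(t)\,\frac{1-f(A)}A .
\]
So $A-E[V]\ge f(t)(A-t)$. As $Lf\ge1$ by (\ref{Kpar}), (\ref{AV}) follows.

The functions $\gamma,\mu,t$ of $\ell$ are locally Lipschitz, and differentiable off the atoms of $G_-$. With $\epsilon=e^{A}G_-(\ell,\infty)/\mu\ge0$, differentiating their definitions gives
\[
\gamma'=-\gamma\epsilon,\qquad \frac{\mu'}\mu=\epsilon\,(1+A-E[V]),\qquad t'=\epsilon\,L(t)\,(A-E[V]),
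\]
where the last formula uses $f'/f=-1/L$. By (\ref{AV}),
\begin{equation}\label{dLambda}
\frac{\partial}{\partial\ell}\Lambda_\ell(x)\ge\epsilon\,\big(A-\Lambda_\ell(x)\big).
\end{equation}

Fix $x>0$, and call $\ell$ {\em admissible} if $A\le\Lambda_\ell(x)$. The admissible set is closed in $(0,\infty)$ and contains $(0,x]$. If $\ell$ is not admissible and $\ell'$ is the largest admissible value below it, then $\Lambda_{\ell'}(x)\le\Lambda_\ell(x)$ by (\ref{dLambda}). So $\Lambda(x)$ is also the infimum over admissible $\ell$.

For admissible $\ell$, the quantity $e^{\gamma h_\ell-\Lambda_\ell(x)}$ is at most $1$ for every $h$, and at most $e^{-\Lambda(x-h)}$ for $h<x$. Integrating against $G_-$ and taking the supremum over admissible $\ell$ gives
\[
e^{-\Lambda(x)}\le G_-[x,\infty)+\int_{(0,x)}e^{-\Lambda(x-h)}G_-(dh),\qquad x>0 .
\]
The function $\Psi(x)=P(-\min_nS_n\ge x)$ satisfies the same relation with equality. Thus the finite number $\Delta=\sup_{x>0}(e^{-\Lambda(x)}-\Psi(x))^+$ obeys $\Delta\le(1-q_-)\Delta$, so $\Delta=0$. That is, $\Psi(x)\ge e^{-\gamma x-t}$ for every $\ell$.

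Finally let $\ell\to\infty$. By convexity of the exponential, and by (\ref{cramer}),
\[
(\gamma-\alpha)\int h_\ell\,e^{\alpha h_\ell}G_-(dh)\le1-\int e^{\alpha h_\ell}G_-(dh)\le\int_{(\ell,\infty)}e^{\alpha h}G_-(dh)=o(1/\ell).
\]
So $(\gamma-\alpha)\ell\to0$. Since $\mu\le e^{(\gamma-\alpha)\ell}\int he^{\alpha h}G_-(dh)$, it follows that $\liminf f(t)\ge C$, that is, $\limsup t\le T$. Hence $\Psi(x)\ge e^{-\alpha x-T}$ for $x>0$, and (\ref{min}) follows from $\psi(x)=\Psi(x+)$. \qed

\end{document}
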